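\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathcal H}
\newcommand{\Mper}{\mathcal M}
\newcommand{\Dir}{{\mathrm D}}
\newcommand{\Neu}{{\mathrm N}}
\newcommand{\dimD}[1]{\dim_\lambda^\Dir(#1)}
\newcommand{\dimN}[1]{\dim_\lambda^\Neu(#1)}
\newcommand{\norm}[2][{}]{\|#2\|_{#1}}
\newcommand{\iprod}[3][{}]{\langle #2,#3\rangle_{#1}}
\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}

\begin{document}

\title[Eigenvalues in spectral gaps: a short proof]
{Eigenvalues in Spectral Gaps: a Short Proof of Post's Theorem on Perturbed
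Periodic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A local deformation of a periodic Riemannian metric can drive eigenvalues of
  the Laplacian through a spectral gap. Post estimated the number of crossings
  of a given level from below by Dirichlet and Neumann eigenvalue counts on a
  compact set. We derive his theorem from a splitting of the Sobolev space, one
  Schur complement and the intermediate value theorem. The proof uses neither
  an approximation by compact manifolds nor elliptic regularity, and it works
  under weaker assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Mper,g)$ be a \emph{periodic manifold}, that is, a non-compact Riemannian
manifold with an isometric, properly discontinuous and cocompact action of a
finitely generated group $\Gamma$. We fix a \emph{period cell} $M$, the compact
closure of a fundamental domain with piecewise smooth boundary. The \emph{cells}
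$\gamma M$, $\gamma\in\Gamma$, cover $\Mper$ and overlap only in null sets.
Suppose that $\lambda$ lies in a spectral gap of the Laplacian and that $g$ is
deformed through metrics $g_\tau$ which stay close to $g$ near infinity.
Post~\cite[Theorem~1.1]{post} gave a lower bound on how often $\lambda$ becomes
an eigenvalue during the deformation. The aim of this note is a short proof of
his bound.

The only earlier proof known to us is the original one in~\cite[Sections~3
and~4]{post}. It follows a method developed for Schr\"odinger and divergence
type operators in~\cite{dh}, \cite{adh}, \cite{aadh} and~\cite{hb}. The manifold
is exhausted by compact pieces, and the crossings are first counted for the
Dirichlet problems on these pieces. Most of the work lies in the passage to the
limit. Uniform second order elliptic estimates are needed to show that the
limits of the eigenfunctions remain linearly independent, and a further argument
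deals with crossings which merge in the limit. We work on $\Mper$ from the
start, so that none of these steps arises.

\subsection*{Assumptions}
Write $\lambda_j^\Dir(M)$ and $\lambda_j^\Neu(M)$, $j\ge1$, for the Dirichlet
and Neumann eigenvalues of $M$, in non-decreasing order and with multiplicity.
As in~\cite{post}, the cell has to satisfy the \emph{gap condition}
\begin{equation}
  \label{eq:gap}
  I_k:=\bigl(\lambda_k^\Dir(M),\lambda_{k+1}^\Neu(M)\bigr)\ne\emptyset
\end{equation}
for some $k\in\N$. Let $\Gamma^m\nearrow\Gamma$ be subsets with
$\card\Gamma^m=m$, and put
\begin{displaymath}
  M^m:=\bigcup_{\gamma\in\Gamma^m}\gamma M,\qquad
  R^m:=\bigcup_{\gamma\notin\Gamma^m}\gamma M .
\end{displaymath}
We consider Riemannian metrics $g_\tau$, $\tau\ge0$, on $\Mper$ with $g_0=g$ and
\begin{align}
  \label{eq:cont}
  \sup_{\Mper}|g_\tau-g_\sigma|&\to0
    &&\text{as $\tau\to\sigma$, for each $\sigma\ge0$,}\\
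  \label{eq:tail}
  \sup_{\tau\ge0}\,\sup_{R^m}|g_\tau-g|&\to0
    &&\text{as $m\to\infty$,}
\end{align}
where $|\cdot|$ is the pointwise norm defined by $g$. A subscript $\tau$, as in
$\Mper_\tau$ or $M^m_\tau$, indicates that the metric is $g_\tau$.

These assumptions are weaker than those of~\cite{post}. There $\Gamma$ is
Abelian, \eqref{eq:cont} is required in the $C^1$-norm, and either $g_\tau=g$ on
some $R^m$ for all $\tau$, or $\partial M$ is smooth and~\eqref{eq:tail} holds
in the $C^1$-norm. We treat both alternatives at once.

\subsection*{Main result}
The quantity to be estimated is
\begin{displaymath}
  \mathcal N(\tau,\lambda):=
  \sum_{0\le\sigma\le\tau}\dim\ker(\Delta_{\Mper_\sigma}-\lambda),
\end{displaymath}
which may be infinite. For compact $X$, let $\dimD X$ and $\dimN X$ be the
numbers of Dirichlet and Neumann eigenvalues of $X$ in $[0,\lambda]$, counted
with multiplicity.

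\begin{theorem}[Post]
  \label{thm:main}
  Assume \eqref{eq:gap}--\eqref{eq:tail} and let $\lambda\in I_k$. Then there is
  an $m_0\in\N$ such that, for all $m\ge m_0$ and all $\tau\ge0$,
  \begin{align}
    \label{eq:above}
    \mathcal N(\tau,\lambda)&\ge\dimD{M^m_\tau}-\dimD{M^m},\\
    \label{eq:below}
    \mathcal N(\tau,\lambda)&\ge\dimN{M^m}-\dimN{M^m_\tau}.
  \end{align}
\end{theorem}

The Min-max principle does not reach $\lambda$, because the quadratic form of
$\Delta-\lambda$ has $k$ negative directions in each of the infinitely many
cells. But the gap condition tells us what these directions are. On a cell, the
form is negative on the span of the first $k$ \emph{Dirichlet} eigenfunctions
and positive on the functions orthogonal to the first $k$ \emph{Neumann}
eigenfunctions, and these two spaces are complementary. Since Dirichlet
eigenfunctions extend by zero, a function on $\Mper$ can be decomposed in this
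way on all cells outside $M^m$ simultaneously. Eliminating the negative part
leaves an operator to which the ordinary Min-max principle applies. Its min-max
values are continuous in $\tau$, and we count their zeros.

The elimination of a negative subspace is a known device. It is the linear case
of the saddle point reduction (see e.g.\ Amann~\cite{amann}), and Dolbeault,
Esteban and S\'er\'e~\cite{des} used it to prove a variational principle in
spectral gaps; see~\cite{gs}, \cite{ls} and~\cite{sst} for related principles.
Obtaining complementary subspaces from opposite signs and a dimension count is
familiar from Lazer~\cite{lazer}. Detecting kernels by a change of index is the
idea behind the spectral flow (see e.g.~\cite{fpr}). Finally, Post already
applies the gap condition cell by cell, in the form of Dirichlet-Neumann
bracketing~\cite[Lemma~4.2]{post}. What we add is the non-orthogonal splitting
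of Lemma~\ref{lem:split} and the resulting comparison with $M^m_\tau$ in
Lemma~\ref{lem:branches}. No result of the papers just mentioned is used below.

Section~\ref{sec:prelim} fixes the notation and recalls the textbook facts we
need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}

From now on $\lambda\in I_k$ is fixed.

\subsection*{Sobolev spaces and quadratic forms}
For a union $X$ of cells we set
\begin{displaymath}
  \norm[1,X]u^2:=\int_X\bigl(|\nabla u|^2+|u|^2\bigr)\,\dd\!\vol_g ,
\end{displaymath}
always with the periodic metric $g$. We drop the index $X$ if $X=\Mper$. Let
$\HS$ be the closure of $C_{\mathrm c}^\infty(\Mper)$ in this norm, with inner
product $\iprod[1]\cdot\cdot$. If $X$ is a finite union of cells, the Neumann
form domain $\HS^1(X)$ is the closure of the functions which are smooth up to
the boundary, and the Dirichlet form domain $\HS^1_0(X)$ is the closure of those
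supported in the interior. Restriction to $X$ maps $\HS$ into $\HS^1(X)$, and
extension by zero makes $\HS_0^1(X)$ a subspace of $\HS$.

Write $g_\tau=g(G_\tau\,\cdot\,,\cdot)$ and $w_\tau:=(\det G_\tau)^{1/2}$. The
form of $\Delta-\lambda$ on $X_\tau$ is
\begin{displaymath}
  b_{\tau,X}(u,v):=\int_X\bigl(g(G_\tau^{-1}\nabla u,\nabla\overline v)
     -\lambda u\overline v\bigr)\,w_\tau\,\dd\!\vol_g ,
\end{displaymath}
and we abbreviate $b_{\tau,X}(u):=b_{\tau,X}(u,u)$. For each $\tau$, both
$G_\tau$ and $G_\tau^{-1}$ are bounded: use~\eqref{eq:tail} on $R^m$ for a large
$m$, and compactness on $M^m$. So $g_\tau$ and $g$ define equivalent Sobolev
norms, and the form domains do not depend on $\tau$. In particular, $b_\tau$ is
a bounded Hermitian form on $\HS$. By the definition of the Laplacian through
its form,
\begin{equation}
  \label{eq:kernel}
  \ker(\Delta_{\Mper_\tau}-\lambda)
  =\set{u\in\HS}{b_\tau(u,v)=0\text{ for all }v\in\HS}.
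\end{equation}
Comparing the integrands gives
\begin{equation}
  \label{eq:diff}
  |b_{\tau,X}(u,v)-b_{\sigma,X}(u,v)|
  \le\delta_X(\tau,\sigma)\,\norm[1,X]u\,\norm[1,X]v ,
\end{equation}
where $\delta_X(\tau,\sigma):=\sup_X\bigl(|w_\tau G_\tau^{-1}-w_\sigma
G_\sigma^{-1}|+\lambda|w_\tau-w_\sigma|\bigr)$. By~\eqref{eq:cont} we have
$\delta_\Mper(\tau,\sigma)\to0$ as $\tau\to\sigma$, and by~\eqref{eq:tail} we
have $\sup_\tau\delta_{R^m}(\tau,0)\to0$ as $m\to\infty$.

\subsection*{Negative and positive subspaces}
Let $X$ be a finite union of cells. The Dirichlet and Neumann Laplacians of
$X_\tau$ have discrete spectrum. Denote by $E_\tau(X)\subset\HS_0^1(X)$ the span
of the Dirichlet eigenfunctions with eigenvalue at most $\lambda$. Denote by
$P_\tau(X)\subset\HS^1(X)$ the closed subspace of functions which are orthogonal
in $L_2(X_\tau)$ to the Neumann eigenfunctions with eigenvalue at most
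$\lambda$. Then
\begin{align}
  \label{eq:dir}
  \dim E_\tau(X)&=\dimD{X_\tau},&
  b_{\tau,X}(u)&\le0&&\text{on }E_\tau(X),\\
  \label{eq:neu}
  \codim P_\tau(X)&=\dimN{X_\tau},&
  b_{\tau,X}(u)&\ge c_{\tau,X}\norm[1,X]u^2&&\text{on }P_\tau(X),
\end{align}
with some $c_{\tau,X}>0$. For the last estimate, let $\nu$ be the first Neumann
eigenvalue above $\lambda$. With norms taken in $L_2(X_\tau)$, each
$u\in P_\tau(X)$ satisfies $\norm{\dd u}^2\ge\nu\norm u^2$, which is equivalent
to
$b_{\tau,X}(u)\ge\frac{\nu-\lambda}{\nu+1}\bigl(\norm{\dd u}^2+\norm u^2\bigr)$.

The gap condition says that $\dimD M=\dimN M=k$. Dirichlet-Neumann bracketing
then yields
\begin{equation}
  \label{eq:km}
  \dimD{M^m}=\dimN{M^m}=km .
\end{equation}
Indeed, $b_{0,M^m}\le0$ on the $km$-dimensional subspace
$\bigoplus_{\gamma\in\Gamma^m}E_0(\gamma M)$ of $\HS_0^1(M^m)$. On the other
hand, $b_{0,M^m}$ is positive definite on the subspace of $\HS^1(M^m)$ defined
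by $u|_{\gamma M}\in P_0(\gamma M)$, $\gamma\in\Gamma^m$, whose codimension is
at most $km$. Hence $km\le\dimD{M^m}\le\dimN{M^m}\le km$.

\subsection*{The Min-max principle}
For a bounded self-adjoint operator $S$ on an infinite-dimensional Hilbert space
let
\begin{displaymath}
  \mu_j(S):=\inf_{\dim L=j}\;\max_{v\in L,\ \norm v=1}\iprod{Sv}v,
  \qquad j\ge1,
\end{displaymath}
where $L$ runs through the subspaces of dimension $j$. Clearly
$|\mu_j(S)-\mu_j(S')|\le\norm{S-S'}$. The Min-max principle
(see~\cite[Section~4.5]{davies} or~\cite[Section~XIII.1]{rs}) states that
$\sup_j\mu_j(S)$ is the bottom of the essential spectrum of $S$, and that the
$\mu_j(S)$ below this value are exactly the eigenvalues below it, with
multiplicity. In particular,
\begin{equation}
  \label{eq:minmax}
  \dim\ker S=\card\set j{\mu_j(S)=0}
  \qquad\text{if }\sup\nolimits_j\mu_j(S)>0 .
\end{equation}

\section{Eigenvalues in the gap}
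\label{sec:proof}

We first split $\HS$ along the cells outside $M^m$. Consider the closed
subspaces
\begin{displaymath}
  E:=\bigoplus_{\gamma\notin\Gamma^m}E_0(\gamma M),\qquad
  P:=\set{v\in\HS}{v|_{\gamma M}\in P_0(\gamma M)
        \text{ for all }\gamma\notin\Gamma^m},
\end{displaymath}
where the sum is an orthogonal Hilbert sum in $\HS$. Neither space depends on
$\tau$. Functions in $E$ vanish on $M^m$. The space $P$ contains $\HS_0^1(M^m)$
and is therefore infinite-dimensional.

\begin{lemma}
  \label{lem:split}
  Every $u\in\HS$ has a unique decomposition $u=e+v$ with $e\in E$ and $v\in P$.
  Moreover, there are $c>0$ and $m_0\in\N$ such that, for all $m\ge m_0$ and
  $\tau\ge0$,
  \begin{equation}
    \label{eq:signs}
    b_\tau(e)\le-c\norm[1]e^2\quad(e\in E),\qquad
    b_{\tau,R^m}(v)\ge c\norm[1,R^m]v^2\quad(v\in P).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $\lambda_k^\Dir(M)<\lambda$, the form $b_{0,M}$ is negative definite on
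  the finite-dimensional space $E_0(M)$. Together with~\eqref{eq:neu}, this
  gives a $c>0$ with
  \begin{equation}
    \label{eq:cell}
    \begin{aligned}
      b_{0,M}(u)&\le-2c\norm[1,M]u^2&&\text{on }E_0(M),\\
      b_{0,M}(u)&\ge\phantom{-}2c\norm[1,M]u^2&&\text{on }P_0(M).
    \end{aligned}
  \end{equation}
  Thus $E_0(M)\cap P_0(M)=\{0\}$. The first space has dimension $k$ and the
  second is closed of codimension $k$. So $\HS^1(M)$ is their direct sum, and
  the projection $\pi$ onto $E_0(M)$ along $P_0(M)$ is bounded. By periodicity,
  \eqref{eq:cell} holds on every cell $\gamma M$, and the corresponding
  projection $\pi_\gamma$ has the same norm as $\pi$.

  Let $u\in\HS$. An element $e\in E$ satisfies $u-e\in P$ if and only if its
  components are $e_\gamma=\pi_\gamma(u|_{\gamma M})$ for all
  $\gamma\notin\Gamma^m$. These components do define an element of $E$, because
  $\sum_\gamma\norm[1]{e_\gamma}^2\le\norm\pi^2\norm[1]u^2$. This proves the
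  first claim.

  Summing~\eqref{eq:cell} over the cells of $R^m$ gives~\eqref{eq:signs} for
  $\tau=0$, with $2c$ in place of $c$. Choose $m_0$ such that
  $\sup_\tau\delta_{R^{m_0}}(\tau,0)\le c$. Then~\eqref{eq:diff} with $X=R^m$
  gives~\eqref{eq:signs} for all $\tau\ge0$ and $m\ge m_0$.
\end{proof}

Fix $m\ge m_0$. Next we eliminate the component in $E$. Define bounded operators
$A_\tau\colon E\to E$, $B_\tau\colon P\to E$ and $C_\tau\colon P\to P$ by
\begin{gather*}
  \iprod[1]{A_\tau e}{e'}=b_\tau(e,e'),\qquad
  \iprod[1]{B_\tau v}{e'}=b_\tau(v,e'),\\
  \iprod[1]{C_\tau v}{v'}=b_\tau(v,v')
\end{gather*}
for $e,e'\in E$ and $v,v'\in P$. They are norm continuous in $\tau$
by~\eqref{eq:diff}, the operators $A_\tau$ and $C_\tau$ are self-adjoint, and
$A_\tau\le-c$ by~\eqref{eq:signs}. Hence the \emph{Schur complement}
\begin{displaymath}
  S_\tau:=C_\tau-B_\tau^*A_\tau^{-1}B_\tau
\end{displaymath}
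is a norm continuous family of bounded self-adjoint operators on $P$, and
$S_\tau\ge C_\tau$. In particular, each function $\mu_j(\tau):=\mu_j(S_\tau)$ is
continuous. The next lemma shows that the compact set $M^m_\tau$ controls the
signs of these functions, while their zeros detect the eigenfunctions on the
whole manifold.

\begin{lemma}
  \label{lem:branches}
  For every $\tau\ge0$ we have
  \begin{enumerate}
  \item[(i)] $\mu_j(\tau)\le0$ if $j\le\dimD{M^m_\tau}$;
  \item[(ii)] $\mu_j(\tau)>0$ if $j>\dimN{M^m_\tau}$;
  \item[(iii)]
    $\dim\ker(\Delta_{\Mper_\tau}-\lambda)=\card\set j{\mu_j(\tau)=0}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) A function $v\in E_\tau(M^m)$ vanishes on $R^m$. Therefore $v\in P$ and
  $B_\tau v=0$, so that $\iprod[1]{S_\tau v}v=b_{\tau,M^m}(v)\le0$
  by~\eqref{eq:dir}. Now take any $j$-dimensional $L\subset E_\tau(M^m)$ in the
  definition of $\mu_j$.

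  (ii) By~\eqref{eq:neu}, the functions $v\in P$ with $v|_{M^m}\in P_\tau(M^m)$
  form a subspace of codimension at most $\dimN{M^m_\tau}$ in $P$. On this
  subspace, $S_\tau\ge C_\tau$, \eqref{eq:neu} and~\eqref{eq:signs} give
  \begin{displaymath}
    \iprod[1]{S_\tau v}v\ge b_{\tau,M^m}(v)+b_{\tau,R^m}(v)\ge c'\norm[1]v^2,
    \qquad c':=\min\{c_{\tau,M^m},c\}.
  \end{displaymath}
  Every $j$-dimensional $L\subset P$ contains a unit vector of this subspace.
  Hence $\mu_j(\tau)\ge c'>0$.

  (iii) Decompose $u\in\HS$ as $u=e+v$ according to Lemma~\ref{lem:split}.
  Testing separately with $E$ and with $P$ in~\eqref{eq:kernel}, we see that
  $u\in\ker(\Delta_{\Mper_\tau}-\lambda)$ if and only if
  \begin{displaymath}
    A_\tau e+B_\tau v=0\qquad\text{and}\qquad B_\tau^*e+C_\tau v=0 ,
  \end{displaymath}
  that is, $e=-A_\tau^{-1}B_\tau v$ and $S_\tau v=0$. So $u\mapsto v$ is an
  isomorphism from $\ker(\Delta_{\Mper_\tau}-\lambda)$ onto $\ker S_\tau$. The
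  claim follows from~\eqref{eq:minmax}, which applies by~(ii).
\end{proof}

It remains to compare the signs at the two ends of the parameter interval.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:branches}\,(iii), $\mathcal N(\tau,\lambda)$ is the number
  of pairs $(j,\sigma)$ with $0\le\sigma\le\tau$ and $\mu_j(\sigma)=0$. By (i),
  (ii) and~\eqref{eq:km},
  \begin{align*}
    \mu_j(0)>0\ge\mu_j(\tau)&\qquad\text{if }km<j\le\dimD{M^m_\tau},\\
    \mu_j(0)\le0<\mu_j(\tau)&\qquad\text{if }\dimN{M^m_\tau}<j\le km .
  \end{align*}
  In either case the continuous function $\mu_j$ has a zero in $[0,\tau]$. Thus
  $\mathcal N(\tau,\lambda)$ is at least $\dimD{M^m_\tau}-km$ and at least
  $km-\dimN{M^m_\tau}$. In view of~\eqref{eq:km}, these are the
  bounds~\eqref{eq:above} and~\eqref{eq:below}.
\end{proof}

\begin{remark}
  The only condition imposed on $m$ was $\sup_\tau\delta_{R^m}(\tau,0)\le c$,
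  where $c$ depends on $M$ and $\lambda$ alone. If $g_\tau=g$ on $R^m$ for all
  $\tau$, then this $m$ is admissible for every $\lambda\in I_k$.
\end{remark}

\begin{remark}
  In~\cite{post} the theorem is also applied to wave guides, where $\Mper$
  itself has a boundary with Dirichlet condition. To include this case, let all
  smooth functions in the definitions of $\HS$ and $\HS^1(X)$ vanish near
  $\partial\Mper$. The proof is unchanged.
\end{remark}

\end{document}
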